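\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[breaklinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Entrywise positivity preservers via Rolle's theorem]{On sign
patterns and sharp thresholds for entrywise positivity preservers, via
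Rolle's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A function $f$ on an interval $I=(0,\rho)$ is an entrywise positivity
preserver in dimension $N$ if $(f(a_{ik}))$ is positive semidefinite for
every positive semidefinite $N\times N$ matrix $(a_{ik})$ with entries in
$I$. Khare and Tao [\textit{Amer.\ J.\ Math.}\ 2021] found all sign
patterns that the coefficients of such a function can have, for bounded
and unbounded $I$. For bounded $I$ they also found the exact threshold
for a negative term that follows $N$ positive ones. Their proofs go
through Schur polynomials and ratios of generalized Vandermonde
determinants. A recent proof of the threshold by Bouthat and Guillot goes
through Karlin's differential criterion for kernels.

We give a short proof of these theorems, for real powers and with the
sharp constant, that uses no determinants. The main step is to read off
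from Rolle's theorem the coefficients of a sum of powers that
interpolates $x^M$. The other ingredients are the Cauchy--Schwarz
inequality and an integration argument of FitzGerald and Horn, which is
included.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{Notation and earlier work}

Throughout, $N\geq1$ is an integer and all matrices are real. For
$I\subset\R$, write $\bp_N(I)$ for the positive semidefinite $N\times N$
matrices whose entries lie in $I$, and $\bp^1_N(I)$ for those of rank
one. If $f$ is a function on $I$, put $f[A]\coloneqq(f(a_{ik}))$. We call
$f$ a \emph{preserver} on a set of matrices if $f[A]$ is positive
semidefinite for each $A$ in that set. Sums, non-negative multiples and
pointwise limits of preservers are preservers. For a column vector $\bu$
with positive coordinates and a real number $n$, put
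$\bu^{\circ n}\coloneqq(u_1^n,\dots,u_N^n)^T$.

The subject starts from the Schur product theorem \cite{Schur}: \emph{the
entrywise product $A\circ B$ of two positive semidefinite matrices is
positive semidefinite}. Beyond calculus and basic linear algebra, this is
the only result that our proofs quote. It makes every power series with
non-negative coefficients a preserver in all dimensions, and by work of
Schoenberg \cite{Schoenberg} and Rudin \cite{Rudin} there are no other
such functions on $(-1,1)$.

A fixed dimension allows more. Loewner and Horn \cite{Horn} showed that a
smooth preserver on $\bp_N((0,\infty))$ satisfies
$f,f',\dots,f^{(N-1)}\geq0$, but higher derivatives can be negative.
Indeed, for $N\geq2$, FitzGerald and Horn \cite{FH} proved that $x^n$ is
a preserver on $\bp_N((0,\infty))$ exactly when $n$ belongs to
\[
\cA_N\coloneqq\Z^{\geq0}\cup[N-2,\infty).
\]
This leads to the following problem.

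\begin{question}\label{Q}
Suppose that $\sum_n c_nx^n$ is a preserver on $\bp_N((0,\rho))$. What
signs can the $c_n$ have, and how large can a negative one be?
\end{question}

Belton, Guillot, Khare and Putinar \cite{BGKP} obtained the exact bound
for polynomials $c_0+c_1x+\dots+c_{N-1}x^{N-1}+c'x^M$. Khare and Tao
\cite{KT} extended it to arbitrary real exponents, and determined all
sign patterns. Their results are Theorems~\ref{Tsigns}, \ref{Tsharp}
and~\ref{Tunbdd} below, and our purpose is to prove them more simply. We
know of two earlier approaches.

\begin{itemize}
\item[(a)] In \cite{KT}, the Cauchy--Binet formula reduces the rank-one
problem to bounding ratios of generalized Vandermonde determinants. The
sign patterns follow from estimates for Schur polynomials and, for real
powers, from the Harish-Chandra--Itzykson--Zuber integral. The sharp
constant comes from the monotonicity of these ratios. That is deduced
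from the Schur positivity theorem of Lam, Postnikov and Pylyavskyy
\cite{LPP}, or from log-supermodularity of the minors of totally positive
matrices \cite[\S12]{KT}, or from Chebyshev blossoming \cite{AM}; see
also \cite{BGKP2}.

\item[(b)] Bouthat and Guillot \cite[Theorem~1.1]{BG} show that
$f\in C^{2N-2}$ is a preserver on $\bp_N((0,\rho))$ if and only if
$f,\dots,f^{(N-1)}\geq0$ and the matrix
$\bigl((x\frac{d}{dx})^{i+k}f\bigr)_{i,k=0}^{N-1}$ is everywhere positive
semidefinite. They recover the sharp constant from this
\cite[Theorem~5.2]{BG}. The rank-one part of their proof quotes Karlin's
local-to-global criterion for kernels
\cite[Chapter~2, Theorem~2.6]{Karlin}. A descent theorem then transfers
the matrix condition from $f$ to $f'$.
\end{itemize}

The theorem in (b) is much more general than those treated here. Our
point is that Question~\ref{Q} needs neither that theorem, nor Karlin's
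criterion, nor any of the tools in (a).

\subsection{Main results 1: Sign patterns}

The first theorem treats integer and real powers, on bounded and
unbounded domains. It combines Theorems 1.5, 1.9, 5.6 and 5.8 of
\cite{KT} with the matching necessary conditions.

\begin{theorem}[Khare--Tao]\label{Tsigns}
Let $0<\rho\leq\infty$, let $E\subset\cA_N\cap[0,\infty)$ be countable,
and let $\epsilon_n\in\{-1,0,+1\}$ for $n\in E$. These two assertions are
equivalent.
\begin{enumerate}
\item Some series $\sum_{n\in E}c_nx^n$ with
$\operatorname{sgn}c_n=\epsilon_n$ for all $n$ converges absolutely on
$(0,\rho)$ to a preserver on $\bp_N((0,\rho))$.
\item Each $M\in E$ with $\epsilon_M=-1$ has at least $N$ exponents of
sign $+1$ below it and, if $\rho=\infty$, at least $N$ exponents of sign
$+1$ above it.
\end{enumerate}
When they hold, any finitely many of the positive coefficients in
\textup{(1)} can be given arbitrary positive values.
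\end{theorem}

\subsection{Main results 2: Quantitative bounds}

Theorem~\ref{Tsigns} comes from two results on sums with a single
negative term. Fix $0<\rho<\infty$. For distinct reals
$n_0,\dots,n_{N-1},M$ and a function $h(x)=\sum_{j=0}^{N-1}c_jx^{n_j}$
with all $c_j>0$, define
\begin{equation}\label{EC}
L_j\coloneqq\prod_{l\neq j}\frac{M-n_l}{n_j-n_l},
\qquad
\cC_M(h)\coloneqq\sum_{j=0}^{N-1}\frac{L_j^2\,\rho^{M-n_j}}{c_j}.
\end{equation}
Thus $L_j$ is the value at $M$ of the $j$th Lagrange polynomial for the
nodes $n_0,\dots,n_{N-1}$. In \cite{KT}, $L_j^2$ is written
$V(\bn_j)^2/V(\bn)^2$. Here $V$ is the product of pairwise differences,
$\bn=(n_0,\dots,n_{N-1})$, and $\bn_j$ is $\bn$ with $n_j$ removed and
$M$ appended. The two expressions agree after cancelling common factors.

\begin{theorem}[{\cite[Theorems 1.11 and 1.12]{KT}}]\label{Tsharp}
Let $n_0<\dots<n_{N-1}<M$ and $c_0,\dots,c_{N-1},c'$ be real numbers. Put
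$h(x)=\sum_{j=0}^{N-1}c_jx^{n_j}$ and $f(x)=h(x)+c'x^M$. The first two
assertions below are equivalent, and if every $n_j$ lies in $\cA_N$ then
all three are.
\begin{enumerate}
\item $f$ is a preserver on $\bp^1_N((0,\rho))$.
\item No coefficient of $f$ is negative; or else every $c_j$ is positive
and $c'\geq-1/\cC_M(h)$.
\item $f$ is a preserver on $\bp_N([0,\rho])$.
\end{enumerate}
\end{theorem}

In (3) we take $0^0=1$. If $N=1$ and $n_0<0$, then $f(0)$ need not be
defined and $[0,\rho]$ is to be read as $(0,\rho]$.

\begin{theorem}[{cf.\ \cite[Theorems 1.10 and 5.7]{KT}}]\label{Tunbdd}
Let $n_0<\dots<n_{N-1}<M<n_N<\dots<n_{2N-1}$ be real, let
$c_0,\dots,c_{2N-1}>0$, and put
\[
h_-(x)=\sum_{j=0}^{N-1}c_jx^{n_j},\qquad
h_+(x)=\sum_{j=N}^{2N-1}c_jx^{n_j}.
\]
Suppose that $K\geq\cC_M(h_-)+\cC_M(h_+)$ for some choice of $\rho$ in
\eqref{EC}. Then $K(h_-+h_+)-x^M$ is a preserver on
$\bp^1_N((0,\infty))$. If every $n_j$ lies in $\cA_N$, it is a preserver
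on $\bp_N((0,\infty))$.
\end{theorem}

In \cite{KT} this is stated with an unspecified $K$. We do not claim that
the value above is optimal; for optimal constants see \cite[\S6]{BG}.

The method is as follows. For a rank-one matrix $\bu\bu^T$, everything
depends on the coordinates of $\bu^{\circ M}$ in the basis
$\bu^{\circ n_0},\dots,\bu^{\circ n_{N-1}}$. By Cramer's rule these are,
up to sign, the determinant ratios of approach (a), as noted in
\cite[\S11]{KT}. We view them instead as the coefficients of a sum of
$N+1$ powers that has $N$ known zeros. Differentiating away all but two
of the powers leaves one zero $\xi_j$, and so the $j$th coordinate is
exactly $L_j\xi_j^{M-n_j}$. This one formula gives both the bound and its
sharpness, for all real exponents at once. On the unbounded domain the
same differentiation leaves some higher terms, and a short monotonicity
argument shows that they do no harm.

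The devices themselves are old. Removing powers one at a time by Rolle's
theorem is Laguerre's way of proving Descartes' rule of signs
\cite[Part~V]{PS}, and Proposition~\ref{Pmean} is a mean value theorem of
the type studied by P\'olya \cite{Polya}. We pass from rank one to all
ranks by the argument of FitzGerald and Horn \cite{FH}, in the form given
to it in \cite{BGKP} and \cite[Theorem~3.5]{KT}; approaches (a) and (b)
both use this step too. What we have not seen elsewhere is the treatment
of rank-one matrices in Sections~\ref{Srankone} and~\ref{Sunbdd}. This is
where the earlier proofs need their machinery. The further results of
\cite{KT}, such as those on majorization and on Schur polynomials
themselves, are not considered here.

\section{Preliminaries on sums of powers}

For real $m$ and smooth $P$ on $(0,\infty)$, let
\[
D_mP\coloneqq xP'-mP=x^{m+1}(x^{-m}P)'.
\]
Since $D_mx^n=(n-m)x^n$, this operator deletes the term $x^m$ from a sum
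of powers and rescales the other terms.

\begin{lemma}\label{Lrolle}
Let $0<u_1<\dots<u_N$.
\begin{itemize}
\item[(i)] If a smooth function $P$ vanishes at every $u_i$, and
$0\leq k<N$, then $D_{m_1}\cdots D_{m_k}P$ vanishes at points
$v_1<\dots<v_{N-k}$ with $u_i\leq v_i\leq u_{i+k}$.
\item[(ii)] If $n_0,\dots,n_{N-1}$ are distinct and
$\sum_{j=0}^{N-1}b_jx^{n_j}$ vanishes at every $u_i$, then all $b_j$ are
zero. Equivalently, $\bu^{\circ n_0},\dots,\bu^{\circ n_{N-1}}$ is a
basis of $\R^N$.
\end{itemize}
\end{lemma}

\begin{proof}
By Rolle's theorem for $x^{-m}P$, there is a zero of $D_mP$ strictly
between any two zeros of $P$. Iterating gives (i). For (ii), apply
$\prod_{l\neq j}D_{n_l}$ to the sum. The result is
$b_j\prod_{l\neq j}(n_j-n_l)\,x^{n_j}$, which has a positive zero by (i).
Hence $b_j=0$.
\end{proof}

The same step, with one more power present, gives the formula on which
the paper rests.

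\begin{proposition}[Mean value formula]\label{Pmean}
Let $0<u_1<\dots<u_N$, let $n_0,\dots,n_{N-1},M$ be distinct reals, and
write $\bu^{\circ M}=\sum_{j=0}^{N-1}a_j\bu^{\circ n_j}$. Then for each
$j$,
\begin{equation}\label{Emean}
a_j=L_j\,\xi_j^{M-n_j}\qquad\text{for some }\xi_j\in[u_1,u_N].
\end{equation}
\end{proposition}

\begin{proof}
The function $x^M-\sum_la_lx^{n_l}$ vanishes at every $u_i$. Applying
$\prod_{l\neq j}D_{n_l}$ turns it into
\[
\prod_{l\neq j}(M-n_l)\;x^M-a_j\prod_{l\neq j}(n_j-n_l)\;x^{n_j},
\]
which vanishes at some $\xi_j\in[u_1,u_N]$ by Lemma~\ref{Lrolle}(i). Now
solve for $a_j$.
\end{proof}

\begin{example}
Take $N=2$ and $(n_0,n_1,M)=(0,1,2)$. Then $(L_0,L_1)=(-1,2)$ and
$(a_0,a_1)=(-u_1u_2,\,u_1+u_2)$, so $\xi_0$ and $\xi_1$ are the geometric
and arithmetic means of $u_1,u_2$. Other exponents give the means of
Stolarsky \cite{Stolarsky}. For $\rho=1$ we get $\cC_2(1+x)=1+4$,
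corresponding to the extremal preserver $1+x-x^2/5$ on $\bp_2([0,1])$.
\end{example}

\section{Bounded domains: the threshold from the mean value formula}

This section proves Theorem~\ref{Tsharp}, first in rank one and then in
general.

\subsection{Matrices of rank one}\label{Srankone}

The elements of $\bp^1_N((0,\rho))$ are the matrices $\bu\bu^T$ with
$\bu\in(0,\sqrt\rho)^N$. By continuity and relabelling, it is enough to
test those with $u_1<\dots<u_N$. For any sum of powers
$f(x)=\sum_nb_nx^n$ and any $\bz\in\R^N$, we have
\begin{equation}\label{Eform}
\bz^Tf[\bu\bu^T]\,\bz=\sum_nb_n\,(\bz^T\bu^{\circ n})^2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Tsharp}, $(1)\Leftrightarrow(2)$]
Let $0<u_1<\dots<u_N<\sqrt\rho$, and let $a_j$ be as in
Proposition~\ref{Pmean}. By Lemma~\ref{Lrolle}(ii), the tuple of numbers
$y_j=\bz^T\bu^{\circ n_j}$ ranges over all of $\R^N$ as $\bz$ does. So by
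\eqref{Eform}, $f[\bu\bu^T]$ is positive semidefinite if and only if
\begin{equation}\label{Equad}
\sum_jc_jy_j^2+c'\Bigl(\sum_ja_jy_j\Bigr)^2\geq0
\qquad\text{for all }y\in\R^N.
\end{equation}

Assume (2). If $c'\geq0$ then \eqref{Equad} is clear. Otherwise all $c_j$
are positive. Since $a_j^2\leq L_j^2\rho^{M-n_j}$ by \eqref{Emean}, the
Cauchy--Schwarz inequality gives
\begin{equation}\label{ECS}
\Bigl(\sum_ja_jy_j\Bigr)^2
\leq\Bigl(\sum_j\frac{a_j^2}{c_j}\Bigr)\sum_jc_jy_j^2
\leq\cC_M(h)\sum_jc_jy_j^2,
\end{equation}
and \eqref{Equad} follows.

Assume (1). Let all $u_i$ tend to $0$. By \eqref{Emean} all $a_j$ tend to
$0$, so \eqref{Equad} shows that every $c_j\geq0$. This gives (2) unless
$c'<0$. In that case let all $u_i$ tend to $\sqrt\rho$. By \eqref{Emean}
again, \eqref{Equad} holds with $a_j=L_j\rho^{(M-n_j)/2}\neq0$. Taking
for $y$ the $j$th unit vector gives $c_j>0$. Taking $y_j=a_j/c_j$ for all
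$j$ then gives $\cC_M(h)+c'\,\cC_M(h)^2\geq0$, which is (2).
\end{proof}

\subsection{Matrices of arbitrary rank}

We follow the inductive scheme of \cite{FH,BGKP,KT}, and give the
details.

\begin{lemma}[FitzGerald--Horn argument]\label{LFH}
Let $N\geq2$, let $I$ be $(0,\rho)$ or $(0,\infty)$, and let
$f\in C^1(I)$. If $f$ is a preserver on $\bp^1_N(I)$ and $f'$ is one on
$\bp_{N-1}(I)$, then $f$ is a preserver on $\bp_N(I)$.
\end{lemma}

\begin{proof}
Given $A\in\bp_N(I)$, put $u_i=a_{iN}/\sqrt{a_{NN}}$, $R=\bu\bu^T$ and
$B=A-R$. The Cauchy--Schwarz inequality for the form $A$ gives
$(\bz^T\bu)^2\leq\bz^TA\bz$, so $B$ is positive semidefinite. In
particular $0<u_i^2\leq a_{ii}$, so $R\in\bp^1_N(I)$. By convexity,
$R+tB\in\bp_N(I)$ for $0\leq t\leq1$, and
\[
f[A]=f[R]+\int_0^1B\circ f'[R+tB]\,dt.
\]
The last row and column of $B$ are zero, so only the leading
$(N-1)\times(N-1)$ block of $f'[R+tB]$ enters the integrand. That block
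and $f[R]$ are positive semidefinite by hypothesis. The Schur product
theorem completes the proof.
\end{proof}

If $N\geq2$ and $n\in\cA_N$ is non-zero, then $n>0$ and
$n-1\in\cA_{N-1}$. Moreover every real power is a preserver in rank one,
by \eqref{Eform}. So Lemma~\ref{LFH} and induction on $N$ give the
following fact from \cite{FH}:
\begin{equation}\label{Epower}
x^n\text{ is a preserver on }\bp_N((0,\infty))\text{ for every }
n\in\cA_N.
\end{equation}

Next we check that differentiation does not increase the threshold. For
exponents below $M$ this is the comparison made in \cite[\S8.1]{KT}.
Exponents above $M$ are included for use in Section~\ref{Sunbdd}.

\begin{lemma}\label{Lderiv}
Let $N\geq2$ and $M>0$, and let $h$ be as in \eqref{EC}, with exponents
that are non-negative and all on the same side of $M$. Let $n_p$ be the
exponent farthest from $M$, and put
\[
\tilde h(x)\coloneqq\sum_{j\neq p}\frac{n_jc_j}{M}\,x^{n_j-1}.
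\]
Then $\tilde h$ has $N-1$ positive coefficients, and
$\cC_{M-1}(\tilde h)\leq\cC_M(h)$.
\end{lemma}

\begin{proof}
Let $j\neq p$. Then $n_j$ lies strictly between $n_p$ and $M$, so $n_j>0$
and $q_j\coloneqq(n_j-n_p)/(M-n_p)$ lies in $(0,1)$. Also
$q_j\leq n_j/M$: this is clear if $n_j>M$, and if $n_j<M$ it rearranges
to $n_jn_p\leq Mn_p$. In passing from $(h,M)$ to $(\tilde h,M-1)$, the
number $L_j$ is multiplied by $q_j$, the coefficient $c_j$ is multiplied
by $n_j/M$, and $M-n_j$ is unchanged. So the $j$th summand in \eqref{EC}
is multiplied by $q_j^2M/n_j\leq1$, while the $p$th summand disappears.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tsharp}, concluded]
Let every $n_j$ lie in $\cA_N$. Then so does $M$, because fewer than $N$
elements of $\cA_N$ are less than $N-2$. As (3) contains (1), it remains
to deduce (3) from (2). Each $A\in\bp_N([0,\rho])$ is the limit as
$t\to0^+$ of the matrices $((1-2t)a_{ik}+t\rho)\in\bp_N((0,\rho))$, so we
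may work on $\bp_N((0,\rho))$.

Non-negative coefficients are covered by \eqref{Epower}. After dividing
by $|c'|$, what is left is to show that $Kh-x^M$ is a preserver on
$\bp_N((0,\rho))$ whenever all $c_j>0$ and $K\geq\cC_M(h)$. We know this
in rank one, which settles $N=1$. For $N\geq2$,
\[
(Kh-x^M)'=M\bigl(K\tilde h-x^{M-1}\bigr)+Kc_0n_0x^{n_0-1}.
\]
The exponents of $\tilde h$ lie in $\cA_{N-1}$, and
$K\geq\cC_{M-1}(\tilde h)$ by Lemma~\ref{Lderiv}. By induction, the first
summand is a preserver on $\bp_{N-1}((0,\rho))$. The second is either
zero or such a preserver by \eqref{Epower}. Now apply Lemma~\ref{LFH}.
\end{proof}

\section{The unbounded domain: the two lowest terms of a sum of
powers}\label{Sunbdd}

To prove Theorem~\ref{Tunbdd} we must expand $\bu^{\circ M}$ with bounded
coefficients, wherever the $u_i$ lie. We use one exponent below $M$ for
each small $u_i$, and one above $M$ for each large $u_i$. The following
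lemma replaces the step ``solve for $a_j$'' in Proposition~\ref{Pmean}.
For an ordinary polynomial of degree $r$, it is immediate from
$|b_1/b_0|=\sum_i1/v_i$.

\begin{lemma}\label{Llowest}
Let $r\geq1$ and $e_0<\dots<e_r$. If $Q(x)=\sum_{i=0}^rb_ix^{e_i}$
vanishes at $0<v_1<\dots<v_r$, then $|b_0|\leq|b_1|\,v_1^{e_1-e_0}$.
\end{lemma}

\begin{proof}
For $r=1$ equality holds, so let $r\geq2$. Dividing by $x^{e_0}$ and
taking $x^{e_1-e_0}$ as the variable, we may assume $e_0=0$ and $e_1=1$.
Then $Q\in C^1([0,\infty))$, with $Q(0)=b_0$ and $Q'(0)=b_1$.

By Rolle's theorem, $Q'$ has zeros $w_1<\dots<w_{r-1}$ beyond $v_1$, and
$Q''$ has $r-2$ zeros beyond $w_1$. But $Q''$ is a combination of $r-1$
powers. By Lemma~\ref{Lrolle}(ii), it is either identically zero or has
no zero in $(0,w_1)$. Thus $Q'$ moves monotonically from $b_1$ to $0$ on
$[0,w_1]$, and so $|b_0|=|Q(v_1)-Q(0)|\leq|b_1|v_1$.
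\end{proof}

\begin{proposition}\label{Ptwosided}
Take the exponents of Theorem~\ref{Tunbdd}. Let $L_0,\dots,L_{N-1}$ and
$L_N,\dots,L_{2N-1}$ be the numbers attached by \eqref{EC} to $h_-$ and
$h_+$, respectively. For all $0<u_1<\dots<u_N$ and $0<\rho<\infty$, one
can write
\[
\bu^{\circ M}=\sum_{j=0}^{2N-1}a_j\bu^{\circ n_j}
\qquad\text{with}\qquad|a_j|\leq|L_j|\,\rho^{(M-n_j)/2}.
\]
\end{proposition}

\begin{proof}
Suppose that exactly $k$ of the $u_i$ are at most $\sqrt\rho$. Let $J_-$
index the $k$ exponents just below $M$, and $J_+$ the $N-k$ exponents
just above $M$. By Lemma~\ref{Lrolle}(ii) there are coefficients $a_j$,
zero for $j\notin J_-\cup J_+$, such that $P(x)=x^M-\sum_ja_jx^{n_j}$
vanishes at every $u_i$.

Fix $j\in J_-$, and let products run over $l\in J_-\setminus\{j\}$.
Applying $\prod_lD_{n_l}$ to $P$ gives a combination of $N-k+2$ powers,
\[
-a_j\prod_l(n_j-n_l)\;x^{n_j}+\prod_l(M-n_l)\;x^M
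+\sum_{i\in J_+}b_ix^{n_i},
\]
of which the first two are the lowest. By Lemma~\ref{Lrolle}(i) it has
$N-k+1$ positive zeros, the first being at most $u_k\leq\sqrt\rho$.
Lemma~\ref{Llowest} yields
\begin{equation}\label{Epartial}
|a_j|\leq\rho^{(M-n_j)/2}\prod_l\left|\frac{M-n_l}{n_j-n_l}\right|.
\end{equation}

For $j\in J_+$, argue in the same way with $P(1/x)$. Its exponents below
$-M$ are the $N-k$ numbers $-n_l$ with $l\in J_+$, and $N-k$ of its zeros
$1/u_i$ are less than $1/\sqrt\rho$. The right side of \eqref{Epartial}
is unchanged when all exponents are negated and $\rho$ is inverted. So
\eqref{Epartial} holds again, with $l$ running over $J_+\setminus\{j\}$.

In either case, the product in \eqref{Epartial} is $|L_j|$ with some
factors omitted. For each omitted $l$, the exponent $n_j$ lies between
$n_l$ and $M$, so the omitted factor exceeds $1$. Hence the product is at
most $|L_j|$.
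\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tunbdd}]
Put $f=K(h_-+h_+)-x^M$. Let $0<u_1<\dots<u_N$ and $\bz\in\R^N$, and set
$y_j=\bz^T\bu^{\circ n_j}$. With $a_j$ from Proposition~\ref{Ptwosided},
the Cauchy--Schwarz inequality gives, as in \eqref{ECS},
\[
(\bz^T\bu^{\circ M})^2=\Bigl(\sum_{j=0}^{2N-1}a_jy_j\Bigr)^2
\leq\bigl(\cC_M(h_-)+\cC_M(h_+)\bigr)\sum_{j=0}^{2N-1}c_jy_j^2 .
\]
By \eqref{Eform}, continuity and relabelling, $f$ is a preserver on
$\bp^1_N((0,\infty))$.

Now let every $n_j$ lie in $\cA_N$. The case $N=1$ has just been proved.
For $N\geq2$,
\[
f'=M\bigl(K(\tilde h_-+\tilde h_+)-x^{M-1}\bigr)
+K\sum_{j\in\{0,\,2N-1\}}c_jn_jx^{n_j-1}.
\]
Lemma~\ref{Lderiv} gives
$K\geq\cC_{M-1}(\tilde h_-)+\cC_{M-1}(\tilde h_+)$. By induction and
\eqref{Epower}, $f'$ is a preserver on $\bp_{N-1}((0,\infty))$, and
Lemma~\ref{LFH} finishes the proof.
\end{proof}

\section{Sign patterns: from one negative term to infinitely many}

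The remaining arguments are the standard ones. Sufficiency is a summation
as in \cite{KT}, and necessity is a scaling argument; compare
\cite[Lemma~2.4]{BGKP}.

\begin{proof}[Proof of Theorem~\ref{Tsigns}]
Assume (2), and list the exponents of non-zero sign as $M_1,M_2,\dots$.
If $\epsilon_{M_i}=+1$, let $f_i=x^{M_i}$, a preserver by
\eqref{Epower}. If $\epsilon_{M_i}=-1$, use Theorem~\ref{Tsharp} when
$\rho<\infty$, and Theorem~\ref{Tunbdd} when $\rho=\infty$. This gives a
preserver $f_i$ on $\bp_N((0,\rho))$ that is the sum of $-x^{M_i}$ and
positive multiples of finitely many powers of sign $+1$.

Let $f_i^*$ be $f_i$ with each coefficient replaced by its absolute
value, and choose $\delta_i>0$ with $\delta_if_i^*(i)\leq2^{-i}$. Each
$f_i^*$ is non-decreasing, so $\sum_i\delta_if_i^*(x)<\infty$ for all
$x>0$. Hence $f=\sum_i\delta_if_i$ is a preserver, and may be regrouped
into an absolutely convergent series $\sum_{n\in E}c_nx^n$. All
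contributions to $c_n$ have sign $\epsilon_n$, and there is at least one
if $\epsilon_n\neq0$. This proves (1). To prescribe finitely many
positive coefficients, scale $f$ down until they are below the desired
values, and then add positive multiples of the corresponding powers.

Conversely, let $f$ be a series as in (1). Suppose that $c_M<0$ and that
$F=\{n<M:c_n>0\}$ has fewer than $N$ elements. Fix
$0<u_1<\dots<u_N<\sqrt\rho$. By Lemma~\ref{Lrolle}(ii) there is a vector
$\bz$ with $\bz^T\bu^{\circ M}=1$ and $\bz^T\bu^{\circ n}=0$ for
$n\in F$. For $0<t\leq1$, \eqref{Eform} gives
\[
0\leq t^{-M}\,\bz^Tf[t\,\bu\bu^T]\,\bz
\leq c_M+\sum_{n>M}|c_n|\,(\bz^T\bu^{\circ n})^2\,t^{n-M}.
\]
The last series converges at $t=1$, since $f$ converges absolutely at
each $u_iu_k$. By dominated convergence it tends to $0$ as $t\to0^+$,
contradicting $c_M<0$. If $\rho=\infty$, exchange the roles of $n<M$ and
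$n>M$ and let $t\to\infty$, to find $N$ positive coefficients above $M$
as well.
\end{proof}

\begin{remark}
For fixed $h$, \eqref{EC} shows that $\cC_M(h)=O(M^{2N-2}\rho^M)$ as
$M\to\infty$. Let $h$ have exponents in $\cA_N$, and let
$g(x)=\sum_{M>n_{N-1}}g_Mx^M$ be a power series with
$\sum_M|g_M|M^{2N-2}\rho^M<\infty$. Summing Theorem~\ref{Tsharp} over $M$
shows that $Kh-g$ is a preserver on $\bp_N([0,\rho])$ for
$K=\sum_M|g_M|\,\cC_M(h)$. In particular, this gives
\cite[Corollary~1.7]{KT} for every $g$ whose radius of convergence
exceeds $\rho$.

Convergence of $g$ at $\rho$ alone, which is the hypothesis stated there,
does not suffice. Take $N=2$, $\rho=1$, $h=1+x$ and
$g=\sum_{M\geq2}x^M/M^2$. Then $(Kh-g)'\to-\infty$ as $x\to1^-$, for
every $K$. But a preserver on $\bp_2((0,1))$ is non-decreasing, as one
sees from the matrices
$\left(\begin{smallmatrix}b&a\\a&b\end{smallmatrix}\right)$ with
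$0<a<b<1$.
\end{remark}

\section*{List of notation}

\begin{itemize}
\item $\bp_N(I)$, $\bp_N^1(I)$: positive semidefinite $N\times N$
matrices over $I$, and those of rank one.
\item $f[A]$, $A\circ B$, $\bu^{\circ n}$: entrywise image, product and
power.
\item $\cA_N$: the set of exponents $\Z^{\geq0}\cup[N-2,\infty)$.
\item $L_j$, $\cC_M(h)$: the Lagrange values and the threshold in
\eqref{EC}.
\item $D_m$: the operator $x\frac{d}{dx}-m$.
\item $\tilde h$: the sum $h'/M$ with one term removed, as in
Lemma~\ref{Lderiv}.
\end{itemize}

\end{document}
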